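# All Hamiltonian Structures of the Supersymmetric Nonlinear Schrödinger Equation and Its Matrix Extensions

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine all Hamiltonian structures of the supersymmetric nonlinear Schrödinger equation and of its matrix extensions of any size. We first show that the matrix equations are bi-Hamiltonian. We then prove that their Hamiltonian structures are exactly the operators $f(R)\mathcal D_2$, where $R$ is the recursion operator, $\mathcal D_2$ is the second structure and $f$ is a Laurent series. For the scalar equation, no structure is local or has a local inverse, the weakly nonlocal ones form a single pencil, and only the first structure has a weakly nonlocal inverse. We obtain the corresponding lists for every matrix equation with a fermionic entry.

---

An integrable evolution equation usually carries two compatible Poisson brackets, whose ratio generates infinitely many more [1]. Supersymmetry tends to preserve this property at the expense of locality. For the supersymmetric KdV equation [2], the first structure, which has constant coefficients in the bosonic theory, involves the inverse of a field dependent operator [3]. Finding such a pair leaves two questions open. The equation might have structures which the pair does not generate, and the nonlocality might be avoidable.

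We settle both questions for the supersymmetric nonlinear Schrödinger equation (sNLS) [4],

$$
Q_t=-Q_{xx}+2Q\,\big(D(\bar Qq)\big),\qquad \bar Q_t=\bar Q_{xx}-2\big(D(rQ)\big)\bar Q,\qquad q=DQ,\quad r=D\bar Q. \tag{1}
$$

Here $Q$ and $\bar Q$ are independent fermionic superfields, $D=\partial_\theta+\theta\partial$ and $\partial=\partial_x$. Brunelli and Das [5] showed that (1) is bi-Hamiltonian by transporting two structures of the supersymmetric two boson system. Their first structure contains the inverse of the Lax operator, as well as $q^{-1}$.

The factors in (1) are ordered so that it also makes sense for matrices. Let $\mathcal V$ and $\mathcal W$ be complex superspaces of total dimensions $k$ and $n$, and let $Q:\mathcal W\to\mathcal V$ and $\bar Q:\mathcal V\to\mathcal W$ be odd supermatrices of superfields. Products are taken in the graded tensor product of the algebra of fields with $\mathrm{End}(\mathcal V\oplus\mathcal W)$, so that the supertrace is graded cyclic. If both spaces are even, all entries are fermionic, and products and traces are the ordinary ones.

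Equation (1) has a second supersymmetry [6]. For even $\mathcal V$ it is the second flow of the $N=2$ generalized NLS hierarchies. Bonora and Sorin [7] gave two structures and a recursion operator for $k=1$. For arbitrary $k$, Bonora, Krivonos and Sorin [8] found the Lax operator and the second structure. Recursion relations for the flows of a larger family were obtained in [9]. To our knowledge, no first structure has been given for $k>1$, and the structures have not been classified for any $k$ and $n$.

To measure nonlocality we use a notion of Maltsev and Novikov [10]. An operator is *weakly nonlocal* if, in components, it is a finite sum

$$
(\text{differential operator})+\sum_i\phi_i\,\partial^{-1}\chi_i \tag{2}
$$

with differential polynomial coefficients. Terms $\phi D^{-1}\chi$ are of this form. For the bosonic NLS equation, all higher structures and the inverses of all lower ones are weakly nonlocal, and it was suggested in [10] that this behaviour is very general.

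In this letter we prove the following.

**(i)** *For all $\mathcal V$ and $\mathcal W$, eq. (1) has two compatible Hamiltonian structures $\mathcal D_1=\Omega^{-1}$ and $\mathcal D_2$, given by (17) and (9). Put $R=\mathcal D_2\Omega$ and $\mathcal D_j=R^{j-2}\mathcal D_2$. Then (1) has a local Hamiltonian with respect to every $\mathcal D_j$ with $j\le3$.*

**(ii)** *The Hamiltonian structures of (1) are exactly the operators $f(R)\mathcal D_2$ with $0\neq f\in\mathbb C((\lambda^{-1}))$, and any two are compatible. A structure is not assumed to be supersymmetric, even, homogeneous or polynomial in the fields.*

**(iii)** *Suppose that $Q$ has at least one fermionic entry. Then no structure is local or has a local inverse. The weakly nonlocal structures are the combinations of $\mathcal D_2$ and $\mathcal D_3$ if $k=n=1$, and the multiples of $\mathcal D_2$ otherwise. A structure has a weakly nonlocal inverse if and only if $k=1$ and it is a multiple of $\mathcal D_1$.*

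We begin by fixing the setting. With $J=Q\bar Q$ and $I=\bar QQ$, the component form of (1) is

$$
\begin{aligned}
Q_t&=-Q_{xx}+2Qrq-2JQ_x, & q_t&=-q_{xx}+2qrq-2q\bar QQ_x-2Q(\bar Qq)_x,\\
\bar Q_t&=\bar Q_{xx}-2rq\bar Q-2\bar Q_xJ, & r_t&=r_{xx}-2rqr-2\bar Q_xQr-2(rQ)_x\bar Q,
\end{aligned}\tag{3}
$$

where a superfield and its value at $\theta=0$ are denoted by the same letter. We identify a pair such as $U=(Q,\bar Q)$ with the block matrix $\begin{pmatrix}0&Q\\ \bar Q&0\end{pmatrix}$, and write (1) as $U_t=K$. The sign $\sigma$ acts as $+1$ on the first member of a pair and as $-1$ on the second. A tangent vector $\mathbf X=(X,\bar X)$ is an odd pair, a covector $\mathbf Y=(Y,\bar Y)$ is an even pair, and

$$
\langle \mathbf Y,\mathbf X\rangle=\int dz\ \mathrm{str}\,(Y\bar X+\bar YX),\qquad \int dz\,F=\int dx\,DF. \tag{4}
$$

By an *operator* we mean a matrix series $\sum_{j\le j_0}s_j\partial^j$ acting on the components $X,DX,\bar X,D\bar X$, or on those of $\mathbf Y$. Each coefficient depends on finitely many derivatives of the fields, and not explicitly on $x$ or $t$. It is polynomial in the odd variables and meromorphic in the even ones on a fixed connected domain. The operators of [5] belong to this class.

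An operator is *invariant* if it intertwines the appropriate two of the equations

$$
\mathbf X_t=K'\mathbf X,\qquad \mathbf Y_t=-K'^*\mathbf Y, \tag{5}
$$

where a prime denotes the Fréchet derivative. For an operator $\mathcal D$ from covectors to vectors, and an operator $S$ on vectors, this means

$$
\mathcal D_t=K'\mathcal D+\mathcal DK'^*,\qquad S_t=[K',S]. \tag{6}
$$

As in [11], a *Hamiltonian structure* of (1) is a nonzero invariant skew-adjoint $\mathcal D$ which satisfies the Jacobi identity

$$
\sum_{\rm cyclic}\big\langle \mathbf Y_1,\mathcal D'[\mathcal D\mathbf Y_2]\,\mathbf Y_3\big\rangle=0. \tag{7}
$$

A Hamiltonian flow preserves its bracket, so this includes every Poisson operator for which $K=\mathcal D\,\delta H/\delta U$. The uniqueness part of (ii) will use only (6) and skew-adjointness. It is therefore independent of how (7) is interpreted for nonlocal operators.

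For the existence part we use symbols [12]. Let $A$ have polynomial coefficients, and let $A^{(m)}$ be its part of degree $m$ in the fields. Replace the fields by a sum of $m$ plane waves $e^{\xi_ix}$ with Grassmann valued amplitudes, act on $e^{\eta x}$, and keep the term linear in each amplitude. The result is a Laurent series in $1/\eta$ which determines $A^{(m)}$.

We say that $A$ has *rational symbols* if each of these series is the expansion of a fraction whose denominator is a product of polynomials in one variable, evaluated at sums of $\eta$ and some of the $\xi_i$. Sums, products and adjoints preserve this property, as do the geometric series used below. Expressions such as (7) are evaluated degree by degree at generic momenta, and $\int dx$ sets the total momentum to zero. Then $\partial^{-1}$ is division by a nonzero momentum, and the chain rule and integration by parts hold as usual.

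We need the following observation, a form of the resonance argument of Zakharov and Schulman [13].

*Let $T$ be an integrated expression with rational symbols, which is a formal power series in the fields and is multilinear in some covectors. Suppose that $T$ is conserved under (1) and (5), and that each of its terms has at least three factors, counting fields and covectors. Then $T=0$.*

Indeed, the part of $T$ with the least number $\nu$ of factors is conserved by the linear parts of (1) and (5). Each component of its symbol is therefore annihilated by a form $\sum_{i=1}^\nu\pm\xi_i^2$ on the hyperplane $\sum\xi_i=0$. This form is nondegenerate, so it cannot vanish on a subspace of dimension $\nu-1>\nu/2$. Hence the symbol is zero. We call this statement the vanishing lemma.

We now construct the two structures. The second one is that of [8], but we derive the properties we need. For an even block matrix $M$, put $\nabla M=DM+[M,U]$. A covector has a unique completion for which $\nabla M$ is off-diagonal, namely

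$$
M(\mathbf Y)=\begin{pmatrix}a&Y\\ \bar Y&b\end{pmatrix},\qquad a=D^{-1}(Q\bar Y-Y\bar Q),\quad b=D^{-1}(\bar QY-\bar YQ). \tag{8}
$$

We define

$$
\mathcal D_2\mathbf Y=\nabla M(\mathbf Y)=\big(DY+aQ-Qb,\ \ D\bar Y+b\bar Q-\bar Qa\big). \tag{9}
$$

This operator is skew-adjoint because $\int dz\,\mathrm{str}(M_1\nabla M_2)$ is antisymmetric. In the scalar case it is $-2$ times the second structure of [5]. Take

$$
H_2=\int dz\ \mathrm{str}\,(r_xQ-JQr). \tag{10}
$$

Using $DJ=q\bar Q-Qr$ and $DI=rQ-\bar Qq$, one finds that the blocks of $V=M(\delta H_2/\delta U)$ are local:

$$
\begin{aligned}
Y&=-q_x-qI-Jq, & a&=Q_x\bar Q-Q\bar Q_x+qr+J^2,\\
\bar Y&=r_x-Ir-rJ, & b&=\bar QQ_x-\bar Q_xQ-rq+I^2.
\end{aligned}\tag{11}
$$

They give

$$
\begin{aligned}
DY&=-Q_{xx}-Q_xI-qrQ+Qrq-JQ_x, & aQ-Qb&=Q_xI+qrQ+Qrq-JQ_x,\\
D\bar Y&=\bar Q_{xx}+\bar Qqr-I\bar Q_x-rq\bar Q-\bar Q_xJ, & b\bar Q-\bar Qa&=-\bar Qqr+I\bar Q_x-rq\bar Q-\bar Q_xJ.
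\end{aligned}\tag{12}
$$

Adding along each row and comparing with (3), we get $K=\nabla V=\mathcal D_2\,\delta H_2/\delta U$.

To see that $\mathcal D_2$ is invariant, let $\mathbf Y$ obey (5), and put $M=M(\mathbf Y)$ and $\mathbf X=\nabla M$. For any vector $\mathbf X_1$ we have $K'\mathbf X_1=\nabla(V'\mathbf X_1)+[V,\mathbf X_1]$. The off-diagonal part of $V$ is a gradient, so $\int dz\,\mathrm{str}(\mathbf X\,V'\mathbf X_1)$ is symmetric in $\mathbf X$ and $\mathbf X_1$. It follows that

$$
\langle\mathbf Y,K'\mathbf X_1\rangle=\int dz\ \mathrm{str}(M\,K'\mathbf X_1)=-\int dz\ \mathrm{str}(N\mathbf X_1),\qquad N=V'\mathbf X+[V,M]. \tag{13}
$$

Thus $M_t-N$ is block diagonal. From $\mathbf X_t=\nabla M_t+[M,K]$ and $\nabla N=K'\mathbf X+[K,M]$ we obtain

$$
\nabla(M_t-N)=\mathbf X_t-K'\mathbf X. \tag{14}
$$

The diagonal part of (14) reads $D(M_t-N)=0$. Since $D$ is invertible on expressions linear in $\mathbf Y$, we have $M_t=N$, and then $\mathbf X_t=K'\mathbf X$.

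For the first structure we split $D=D_++D_-$ into two odd derivations,

$$
D_+:(Q,q,\bar Q,r)\mapsto(q,0,0,\bar Q_x),\qquad D_-:(Q,q,\bar Q,r)\mapsto(0,Q_x,r,0), \tag{15}
$$

which act in the same way on tangent vectors. They satisfy $D_\pm^2=0$ and $\{D_+,D_-\}=\partial$. The integral $\int dZ\,F=\int dz\,D_+F=-\int dz\,D_-F$ vanishes on the images of $D_\pm$.

Let $\delta$ denote the variation along $\mathbf X$, so that $\delta J=X\bar Q+Q\bar X$. Put $\partial_J=\partial+[J,\,\cdot\,]$ and $h=\partial_J^{-1}\delta J$, and consider the antisymmetric form

$$
\omega(\mathbf X_1,\mathbf X_2)=\int dZ\ \mathrm{str}\,\big(X_1\bar X_2-X_2\bar X_1+h_1\,\partial_Jh_2\big). \tag{16}
$$

For $k=1$ we have $\partial_J=\partial$, and (16) is, up to normalization, the inverse first structure of [7]. The integrand equals $\mathrm{str}[(X_1+h_1Q)\bar X_2-X_2(\bar X_1-\bar Qh_1)]$. Since $D_+\bar X_2=D_-X_2=0$, we have $\omega=\langle\Omega\mathbf X_1,\mathbf X_2\rangle$ with

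$$
\Omega\mathbf X=\big(D_+(X+hQ),\ -D_-(\bar X-\bar Qh)\big). \tag{17}
$$

The reason for using $\partial_J$ is that $J$ obeys a covariant conservation law, as do its analogues in [9]. From (3),

$$
J_t=(Q\bar Q_x-Q_x\bar Q)_x-2JQ_x\bar Q-2Q\bar Q_xJ=\partial_Jw,\qquad w=Q\bar Q_x-Q_x\bar Q-J^2. \tag{18}
$$

The one-form

$$
\Theta(\mathbf X)=\omega(K,\mathbf X)=\int dZ\ \mathrm{str}\,(Q_t\bar X-X\bar Q_t+w\,\delta J) \tag{19}
$$

is therefore local. To show that it is exact, we use

$$
D_+(XrJ)=\delta q\,rJ-X(rq\bar Q+\bar Q_xJ),\qquad D_-(Jq\bar X)=Jq\,\delta r-(Qrq-JQ_x)\bar X. \tag{20}
$$

Under the integral, these identities turn $\mathrm{str}(Q_t\bar X-X\bar Q_t)$ into $\delta\,\mathrm{str}(Q_x\bar Q_x+2qrJ)-2\,\mathrm{str}(qr\,\delta J)$. Moreover, $w-2qr=[D_+,D_-]J-J^2$, and the commutator $[D_+,D_-]$ is self-adjoint. Hence $\Theta=\delta H_3$, that is,

$$
\Omega K=\frac{\delta H_3}{\delta U},\qquad H_3=\int dZ\ \mathrm{str}\Big(Q_x\bar Q_x+2qrJ+\tfrac12J[D_+,D_-]J-\tfrac13J^3\Big). \tag{21}
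$$

Now let $\mathbf X$ obey (5). Varying (18), and comparing with the time derivative of $\delta J=\partial_Jh$, we find

$$
(\delta J)_t=\partial_J\delta w+[\delta J,w],\qquad h_t=\delta w+[h,w]. \tag{22}
$$

The commutators cancel in the time derivative of the last term of (16), which becomes $\int dZ\,\mathrm{str}(\delta_1w\,\delta_2J-\delta_2w\,\delta_1J)$. Together with the first two terms, this gives

$$
\frac{d}{dt}\,\omega(\mathbf X_1,\mathbf X_2)=\delta_1\Theta(\mathbf X_2)-\delta_2\Theta(\mathbf X_1)=0. \tag{23}
$$

So $\Omega$ is invariant.

Give $\partial$ the weight $1$, and $D$, $Q$, $\bar Q$ the weight $\frac12$. Then $\mathcal D_2$ and $\Omega$ have weight $\frac12$, and their field independent parts $D$ and $\sigma D$ are invertible. In an operator of weight $j$, the terms of degree $m$ have order at most $j+(1-m)/2$. The geometric series for $\mathcal D_2^{-1}$ and $\Omega^{-1}$ therefore converge coefficient by coefficient. The same is true of

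$$
\mathcal D_f=f(R)\,\mathcal D_2,\qquad R=\mathcal D_2\Omega,\quad R^{(0)}=\sigma\partial, \tag{24}
$$

for every $f\in\mathbb C((\lambda^{-1}))$. All these operators are invariant and have polynomial coefficients. Each $\mathcal D_j$ is a palindromic product of an odd number of skew-adjoint operators, so $\mathcal D_f$ is skew-adjoint. If $f$ is rational, $\mathcal D_f$ has rational symbols.

The Jacobi identity follows from invariance. For differential operators this mechanism is known [11], and the vanishing lemma extends it to our case. Let $\mathcal D=\mathcal D_f$ with $f$ rational, let $\mathbf Y_i$ obey (5), and put $\mathbf X_i=\mathcal D\mathbf Y_i$. Differentiating (6) along $\mathbf X_2$ and using skew-adjointness, we get

$$
\frac{d}{dt}\big\langle\mathbf Y_1,\mathcal D'[\mathbf X_2]\mathbf Y_3\big\rangle=\big\langle\mathbf Y_1,K''[\mathbf X_2,\mathbf X_3]\big\rangle-\big\langle\mathbf Y_3,K''[\mathbf X_2,\mathbf X_1]\big\rangle. \tag{25}
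$$

The cyclic sum of the right side vanishes because $K''$ is symmetric. The left side of (7) is thus conserved, and it is zero by the lemma.

For a general Laurent series $f$, each weight of (7) involves only finitely many coefficients of $f$, so the identity holds weight by weight. Since $\mathcal D_f+\mathcal D_g=\mathcal D_{f+g}$, all these structures are compatible.

The remaining Hamiltonians come from the Lax operator of [8], which in our conventions is

$$
L=\partial+J-QD^{-1}r,\qquad L_t=[L,B],\qquad B=(L^2)_{\ge1}=\partial^2+2J\partial-2QrD. \tag{26}
$$

The commutator $[L,B]=-[L,(L^2)_{\le0}]$ has no positive powers of $D$. Since $(L^2)_0=-w$, the part of (26) of order zero is (18). The negative part follows from $Q_t=-BQ$ and $r_t=r_{xx}-2(rJ)_x-2D(rQr)$, both of which are contained in (3). The quantities

$$
H_p=\frac1p\int dz\ \mathrm{str}\ \mathrm{sRes}\,L^p=-\int dz\ \mathrm{str}\,(r\,\partial^{p-1}Q)+(\text{higher degree}) \tag{27}
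$$

are therefore conserved, where sRes is the coefficient of $D^{-1}$. For $p=2,3$ they have the same quadratic parts as (10) and (21), so they agree with them by the lemma.

The linear part of $\delta H_p/\delta U$ is $-(\sigma\partial)^{p-1}DU$. Hence $\mathcal D_{4-p}\,\delta H_p/\delta U-K$ solves the linearized equation and has no linear part. Pairing it with a covector and applying the lemma gives

$$
U_t=\mathcal D_{4-p}\,\frac{\delta H_p}{\delta U},\qquad p=1,2,3,\dots \tag{28}
$$

This proves (i) and the existence part of (ii).

We next show that there are no other structures. Let $\mathcal D$ be any invariant skew-adjoint operator. Then $S=\mathcal D\mathcal D_2^{-1}=\sum s_j\partial^j$ satisfies the second equation in (6). If $\mathcal D$ is odd, we first multiply it by an odd constant.

For scalar equations, and for systems whose leading matrix has distinct eigenvalues, such operators are described by the theory of formal symmetries [14]. Here each eigenvalue of $\sigma$ has multiplicity $2kn$, and the linear part of (3) has many more invariant operators than those in (24). We have to show that the interaction removes them.

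The first step is that *the coefficients of $S$ are polynomials*. By (3), $K'=-\sigma\partial^2+K_1\partial+K_0$, where $K_1$ contains only undifferentiated components. The coefficient of $\partial^{j+2}$ in (6) reads

$$
[\sigma,s_j]+2\sigma(s_{j+1})_x-[K_1,s_{j+1}]=(\text{terms built from the fields and the }s_i\text{ with }i\ge j+2). \tag{29}
$$

Suppose that all $s_i$ with $i>j$ are polynomial. Then (29) shows that the part of $s_j$ which is off-diagonal with respect to $\sigma$ is polynomial. With $j$ replaced by $j-1$, it shows that the diagonal part $s$ satisfies $s_x+\Gamma s=P$. Here $P$ is polynomial, and the linear map $\Gamma$ is polynomial in the undifferentiated components. If $u_i$ is the $i$th derivative of a component, then, up to Grassmann signs,

$$
\frac{\partial s}{\partial u_{i-1}}=\frac{\partial P}{\partial u_i}-(\partial+\Gamma)\frac{\partial s}{\partial u_i},\qquad i\ge1. \tag{30}
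$$

For large $i$ we have $\partial s/\partial u_i=0$. Descending in $i$, we see that all first partial derivatives of $s$ are polynomial, and hence so is $s$. The claim follows by descending induction on $j$.

The second step is that *$S$ is determined by $S^{(0)}$*. Suppose that the lowest nonzero part of $S$ has degree $m>0$. This part satisfies (6) for the linear equation. By (29) with $K_1=0$, its leading coefficient commutes with $\sigma$ and has zero $x$-derivative. That is impossible for a nonzero homogeneous polynomial of positive degree.

The third step determines $S^{(0)}$. In degree zero, (6) gives $S^{(0)}=\mathrm{diag}\big(S_+(\partial),S_-(\partial)\big)$. In degree two it gives

$$
\dot S^{(2)}+[\sigma\partial^2,S^{(2)}]=[K'^{(2)},S^{(0)}], \tag{31}
$$

where the dot is the derivative along $U_t=-\sigma U_{xx}$. Evaluate (31) on $x$-independent components, and replace $\partial$ by $\eta$. The diagonal blocks of the left side vanish. Therefore $S_\pm(\eta)$ commutes with the corresponding diagonal block $T_\pm$ of $K'^{(2)}$, for all constant $Q,q,\bar Q,r$. With $v=DX$ and $\bar v=D\bar X$, we read off from (3) that

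$$
\begin{aligned}
\tfrac12T_+(X,v)&=\big(Xrq+Qrv-\eta JX,\ \ vrq+qrv-\eta\,q\bar QX-\eta Jv\big),\\
-\tfrac12T_-(\bar X,\bar v)&=\big(rq\bar X+\bar vq\bar Q+\eta\bar XJ,\ \ rq\bar v+\bar vqr+\eta\,\bar XQr+\eta\bar vJ\big).
\end{aligned}\tag{32}
$$

The terms bilinear in $(Q,r)$, in $(q,\bar Q)$ and in $(q,r)$ must commute with $S_+$ separately. Up to nonzero factors, they send $(X,v)$ to

$$
(Qrv,\,0),\qquad(0,\,q\bar QX),\qquad(Xrq,\ vrq+qrv). \tag{33}
$$

Apart from constant Grassmann factors, which can be cancelled, $Qr$ and $q\bar Q$ run through all matrix units on $\mathcal V$, and $rq$ runs through all matrix units on $\mathcal W$.

Commutation with the first two maps shows that $S_+$ does not mix $X$ and $v$. It also shows that $S_+$ acts on both by the same map, which commutes with all left multiplications. By the third, this map commutes with all right multiplications as well. Hence $S_+=f(\eta)$ is a scalar. The same argument with left and right exchanged gives $S_-=g(\eta)$. In particular, an odd $\mathcal D$ has $S^{(0)}=0$ and vanishes.

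For even $\mathcal D$ we now have $\mathcal D^{(0)}\mathbf Y=\big(f(\partial)DY,\ g(\partial)D\bar Y\big)$. Skew-adjointness with respect to (4) requires $g(\eta)=f(-\eta)$, so that $S^{(0)}=f(\sigma\partial)$. The invariant operator $S-f(R)$ then has no field independent part, and it is zero by the second step. Thus $\mathcal D=f(R)\mathcal D_2$, which completes the proof of (ii).

In particular, a homogeneous structure is a multiple of a single $\mathcal D_j$. By its weight, the first structure of [5] must be a multiple of $\Omega^{-1}$, so its factors $q^{-1}$ cancel upon expansion.

We turn to (iii). On an $x$-independent background an operator becomes a matrix of Laurent series in $1/\eta$, and this evaluation respects products. A local operator gives no negative powers of $\eta$. A weakly nonlocal one gives no powers below $\eta^{-1}$.

On a constant background with $Q=\bar Q=0$ we have $h=0$, $\eta D_+h=q\bar X$ and $\eta D_-h=-Xr$. We also have $\eta a=q\bar Y-Yr$ and $\eta b=rY-\bar Yq$. Equations (9) and (17) reduce to

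$$
\begin{aligned}
\mathcal D_2:&\quad X=DY,\quad \bar X=D\bar Y,\quad v=\eta Y+aq-qb,\quad \bar v=\eta\bar Y+br-ra,\\
\Omega:&\quad Y=v,\quad \bar Y=-\bar v,\quad DY=\eta X-\eta^{-1}Xrq,\quad D\bar Y=-\eta\bar X+\eta^{-1}rq\bar X.
\end{aligned}\tag{34}
$$

Label the fermionic entry as $Q_{11}$, and take $q=\kappa E_{11}$ and $r=\kappa E_{11}$, where $E_{ij}$ are matrix units of the appropriate shape. Put

$$
\ell=\eta-\frac{\kappa^2}{\eta},\qquad \rho=\begin{pmatrix}\eta-2\kappa^2/\eta&-2\kappa^2/\eta\\ 2\kappa^2/\eta&-\eta+2\kappa^2/\eta\end{pmatrix},\qquad \rho^2=\eta^2-4\kappa^2. \tag{35}
$$

The maps (34) preserve the following three sectors, the last of which exists when $kn>1$.

| Sector | Vector components | Covector components | $\Omega$ | $R$ | $\mathcal D_f$ |
|---|---|---|---|---|---|
| 1 | $X\propto E_{11}$ | $DY\propto E_{11}$ | $\ell$ | $\ell$ | $f(\ell)$ |
| 2 | $v,\bar v\propto E_{11}$ | $Y,\bar Y\propto E_{11}$ | $\sigma$ | $\rho$ | $\rho f(\rho)\sigma$ |
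| 3 | $v\propto E_{12}$ or $E_{21}$ | $Y\propto E_{12}$ or $E_{21}$ | $1$ | $\ell$ | $\ell f(\ell)$ |

For any Laurent series $g$,

$$
g(\ell)=\sum_{m\ge0}\frac{(-\kappa^2)^m}{m!\,\eta^m}\,\frac{d^mg(\eta)}{d\eta^m}. \tag{36}
$$

Suppose that (36) has no power below $\eta^{-1}$, for all $\kappa$. The term $m=1$ shows that $g$ is a polynomial. The term $m=\deg g$ then shows that $\deg g\le1$. If (36) has no negative power at all, $g$ is constant.

Let $\mathcal D_f$ be weakly nonlocal. Sector 1 gives $\deg f\le1$, and if $kn>1$, sector 3 makes $f$ constant. If $\mathcal D_f$ is local, then $f$ is constant by sector 1, and it is zero because $\rho$ has a pole.

Conversely, $\mathcal D_2$ is weakly nonlocal by (8) and (9). It remains to treat $\mathcal D_3$ for $k=n=1$. In that case

$$
\mathcal D_2\mathbf Y=(DY+cQ,\ D\bar Y-c\bar Q),\qquad c=2D^{-1}(Q\bar Y-Y\bar Q).
$$

When this vector is inserted in (17), the undifferentiated $c$ cancels from $h$ and from $D_+h$:

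$$
h=\partial^{-1}\big((DY)\bar Q+Q\,D\bar Y\big),\qquad D_+h=\partial^{-1}\big(Y_x\bar Q+q\,D\bar Y+J\,Dc\big). \tag{37}
$$

Also $D_-h=Dh-D_+h$. We obtain $\mathcal D_3\mathbf Y=(DY_1+c_1Q,\ D\bar Y_1-c_1\bar Q)$, where

$$
\begin{aligned}
Y_1&=Y_x+(c+h)q+(Dc+D_+h)Q,\\
\bar Y_1&=-\bar Y_x+(c+h)r+(Dc+D_-h)\bar Q,\\
c_1&=2D^{-1}(Q\bar Y_1-Y_1\bar Q)=-2(c+h)J-2D^{-1}\big(Q\bar Y_x+Y_x\bar Q+J\,Dc\big).
\end{aligned}\tag{38}
$$

Since $Dc$ is local, no term contains more than one integration. So $\mathcal D_3$ is weakly nonlocal.

Finally, let $\mathcal D_f^{-1}$ be weakly nonlocal. Sector 1 gives $1/f=\alpha+\beta\lambda$. In sector 2 the inverse is then $\sigma(\alpha\rho^{-1}+\beta)$. The off-diagonal entries of $\rho^{-1}=\rho/(\eta^2-4\kappa^2)$ have order $\eta^{-3}$, so $\alpha=0$ and $\mathcal D_f^{-1}=\beta\Omega$. By sector 1, $\Omega$ is never local. For $k=1$ it is weakly nonlocal by (17), because $\partial_J=\partial$.

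For $k>1$, take instead a constant background with $q=r=0$, and a vector whose only nonzero component is $v$. Equation (17) gives

$$
Y=v+\big[(\eta+\mathrm{ad}\,J)^{-1}(v\bar Q)\big]Q=v+\eta^{-1}vI+\eta^{-2}(vI^2-JvI)+\cdots. \tag{39}
$$

Keep only the entries $Q_{11},Q_{21},\bar Q_{11},\bar Q_{12}$, and put $v=E_{11}$. Then $I=(\iota_1+\iota_2)E_{11}$ with $\iota_i=\bar Q_{1i}Q_{i1}$, and we have $J_{11}=-\iota_1$ and $\iota_1^2=0$. The $(1,1)$ entry of the coefficient of $\eta^{-2}$ is $3\iota_1\iota_2+\iota_2^2\neq0$. Hence $\Omega$ is not weakly nonlocal, and (iii) is proved.

For the scalar equation, the exclusions in (iii) remain valid if inverse powers of $q$ and $r$ are admitted in (2), since these are regular on the backgrounds used when $\kappa\ne0$. The hypothesis of (iii) cannot be dropped. For a single pair of bosonic superfields, (8) gives $a=b$, and $\mathcal D_2$ is local. We have not determined the lists in (iii) when all entries are bosonic, although (i) and (ii) cover that case.

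In summary, the sNLS equation and all its matrix extensions are bi-Hamiltonian, and the pair $\mathcal D_1,\mathcal D_2$ generates every Hamiltonian structure they have. The nonlocality met in [5] cannot be removed by choosing another bracket for these fields. The local brackets of the related $N=2$ KdV equation [6,7] are reached only through a change of variables with no local inverse. Moreover, $\mathcal D_4$ and $\mathcal D_0^{-1}$ already fail to be weakly nonlocal, so the property established in [10] for the NLS hierarchy does not survive supersymmetrization.
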